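\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title{SDEs driven by a time-changed L\'evy process and the superposition principle for time-fractional Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hahn, Kobayashi and Umarov associated time-fractional Kolmogorov equations with SDEs driven by a time-changed L\'evy process. They assumed bounded Lipschitz coefficients and a time-change independent of the underlying solution. We determine the exact extent of this association for Borel coefficients and any strictly increasing subordinator, under an integrability condition that is automatic for coefficients of linear growth. The marginals of a weak solution solve the forward equation without the independence assumption. The converse, which is the superposition principle, behaves unlike its classical counterpart: if the subordinator has jumps, it holds if and only if the fractional equation has at most one solution. Under linear growth this is equivalent to uniqueness for the classical equation. Without uniqueness, each solution still has a stochastic representation at almost every fixed time, in terms of the time-reversed subordinator. This representation also covers time-dependent and nonlinear equations.
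\end{abstract}

\section{Introduction}

Time-fractional Kolmogorov equations describe particles whose motion is interrupted by long trapping periods. The standard probabilistic model runs the solution of a stochastic differential equation (SDE) on the inverse of a subordinator. This paper asks which solutions of the equation that model accounts for.

Let $L$ be a L\'evy process, $F=(b,\sigma,G)$ a triple of drift, diffusion and jump coefficients, and $m$ a probability measure on $\R^n$. In the shorthand of \cite{HKU}, the classical theory connects
\begin{align}
dY_s&=F(Y_{s-})\odot dL_s, & Y_0&\sim m,\label{sde}\\
\partial_s\rho_s&=\cL^*\rho_s, & \rho_0&=m,\label{fpk}
\end{align}
where $\cL$ is the L\'evy-type operator determined by $F$. Let $D$ be a subordinator with inverse $E$, and let $\mathcal D$ be the Caputo-type derivative associated with $D$. The fractional counterparts are
\begin{align}
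dX_t&=F(X_{t-})\odot dL_{E_t}, & X_0&\sim m,\label{tsde}\\
\mathcal Dp_t&=\cL^*p_t, & p_0&=m.\label{ffpk}
\end{align}
Hahn, Kobayashi and Umarov \cite[Theorems 3.5, 3.6]{HKU} proved that $X=Y\circ E$ solves \eqref{tsde} and is governed by the backward form of \eqref{ffpk}. Their coefficients are bounded and Lipschitz, $D$ is a mixture of stable subordinators, and $Y$ is independent of $E$.

This connection, which for semigroups goes back to \cite{BM}, has since been extended considerably. General subordinators appear in \cite{Kochubei,Toaldo}. Chen \cite{Chen} proved existence, uniqueness and the subordination formula for any subordinator with infinite L\'evy measure and any bounded strongly continuous semigroup; see \cite{BT} for a current account. Baeumer and Straka \cite{BS} allow $(Y,D)$ to be a general Feller process. Time-dependent coefficients are treated in \cite{MZ,NN}, and measure solutions of Caputo transport equations in \cite{CD}. These works start from a semigroup or a Feller process, or from coefficients regular enough to produce one.

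The connection between \eqref{sde} and \eqref{fpk} needs no such structure. By the \emph{superposition principle}, under a growth or integrability condition, every probability solution of \eqref{fpk} consists of the marginals of a weak solution of \eqref{sde}. Neither continuity nor uniqueness is required \cite{Ambrosio,Figalli,Trevisan,BRS,RXZ}. To our knowledge, the corresponding question for \eqref{tsde} and \eqref{ffpk} has not been answered. We prove the following for Borel coefficients and any strictly increasing subordinator.

\begin{enumerate}
\item[(i)] The marginals of a weak solution of \eqref{tsde} solve \eqref{ffpk}, even if $Y$ depends on $E$. A solution $p$ of \eqref{ffpk} arises in this way if and only if $U*p$ is nondecreasing in time, where $U$ is the potential measure of $D$ (Theorem \ref{direct}).
\item[(ii)] If $D$ has jumps, the superposition principle for \eqref{tsde} and \eqref{ffpk} holds \emph{if and only if} \eqref{ffpk} has at most one solution (Theorem \ref{dichotomy}). Thus any failure of uniqueness produces solutions that the SDE does not describe.
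\item[(iii)] If $\cL$ maps $C_c^2(\R^n)$ to bounded functions, then \eqref{ffpk} and \eqref{fpk} are equivalent with regard to both existence and uniqueness of probability solutions (Theorem \ref{classical}).
\item[(iv)] All solutions of \eqref{ffpk} are obtained by giving the subordinator a stationary initial delay (Theorem \ref{delay}). Consequently, for almost every fixed $t$, $p_t$ is the law of $Y_{E_t}$ for a weak solution $Y$ that depends on $t$ (Theorem \ref{reversed}). Here the coefficients may depend on time, so nonlinear equations are included.
\end{enumerate}
Statements (i), (ii) and (iv) use the integrability condition \eqref{integrable}, which holds automatically under linear growth. Statement (iii) does not use it.

Theorem \ref{delay} belongs to the family of results originating with Echeverr\'{\i}a \cite{Ech}; see \cite[Theorem 4.9.17]{EK} and \cite{BK,KS}. We borrow his implicit discretization and convexity argument, and give a full proof because our measures are infinite and our operator is only Borel. Stationary delays and time reversal are classical tools for subordinators \cite{Bertoin}.

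Section \ref{prelim} fixes the notions of solution and proves two lemmas. Section \ref{main} contains the main theorems and two examples. Section \ref{reversal} establishes the fixed-time representation and applies it to the time-fractional porous medium equation.

\section{Preliminaries and auxiliaries}\label{prelim}

Throughout, $D$ is a strictly increasing subordinator with $\E e^{-\lambda D_s}=e^{-s\phi(\lambda)}$, where
\[
\phi(\lambda)=\kappa\lambda+\int_{(0,\infty)}(1-e^{-\lambda r})\,\Pi(dr).
\]
Thus $\kappa>0$ or $\Pi$ is infinite, and $\phi$ maps $(0,\infty)$ onto itself. The inverse $E_t=\inf\{s:D_s>t\}$ is continuous. Put
\[
K(dr)=\kappa\delta_0(dr)+\Pi((r,\infty))\,dr,\qquad U=\int_0^\infty\PP(D_s\in\cdot)\,ds,
\]
and let $\ell$ be Lebesgue measure on $[0,\infty)$. A hat denotes the Laplace transform. Since $\hat K(\lambda)=\phi(\lambda)/\lambda$ and $\hat U=1/\phi$, we have $K*U=\ell$. Hence convolution with $K$ is injective on locally finite signed measures on $[0,\infty)$.

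The derivative in \eqref{ffpk} is $\mathcal Dg=\frac{d}{dt}K*(g-g(0))$. For $\phi(\lambda)=\int_{(0,1)}\lambda^\beta d\mu(\beta)$ it is the distributed order derivative of \cite{HKU}. For $D_s=s$ it is the ordinary derivative.

Let $\nu$ be the L\'evy measure of $L$. The coefficients $b(t,x)$, $\sigma(t,x)$ and $G(t,x,w)$ are Borel, and we assume that
\[
W(t,x)=1+\frac{|b(t,x)|}{1+|x|}+\frac{\|\sigma(t,x)\|^2+\int_{|w|<1}|G(t,x,w)|^2\nu(dw)}{1+|x|^2}
\]
is finite everywhere. The coefficients are \emph{autonomous} if they do not depend on $t$, and have \emph{linear growth} if $W$ is bounded. Test functions belong to the algebra $\mathcal T=C_c^2(\R^n)+\R$, and extend continuously to $\hat\R^n=\R^n\cup\{\infty\}$. For $f\in\mathcal T$,
\[
\cL_tf(x)=(b,\nabla f)+\tfrac12\operatorname{tr}(\sigma\sigma^T\nabla^2f)
+\int\big[f(x+G)-f(x)-1_{|w|<1}(G,\nabla f)\big]\nu(dw).
\]
With $\|f\|_*=\sup_x\big(|f|+(1+|x|)|\nabla f|+(1+|x|)^2|\nabla^2f|\big)$, we have
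\begin{equation}\label{bound}
|\cL_tf(x)|\le C\|f\|_*\,W(t,x).
\end{equation}
For the jumps with $|w|<1$, this follows from Taylor's formula when $|G|\le(1+|x|)/2$, and from a termwise estimate otherwise.

A \emph{flow} is a Borel family $(p_t)_{t\ge0}$ of probability measures on $\R^n$. Flows that agree for a.e.\ $t$ are identified. The flow of a process is the family of its marginals. A flow is \emph{integrable} if
\begin{equation}\label{integrable}
\int_0^tp_r(W(r,\cdot))\,dr<\infty\quad\text{for all }t.
\end{equation}
A \emph{solution} of \eqref{ffpk} is an integrable flow such that, for each $f\in\mathcal T$ and a.e.\ $t$,
\begin{equation}\label{weak}
\int_{[0,t]}\big(p_{t-r}(f)-m(f)\big)K(dr)=\int_0^tp_r(\cL_rf)\,dr.
\end{equation}
Solutions of \eqref{fpk} correspond to $K=\delta_0$.

For a nonnegative measure $M$ on $[0,\infty)\times\R^n$, write $M_h(dt)=\int_{x\in\R^n}h(t,x)M(dt,dx)$. Call $M$ integrable if $M_W$ is locally finite. Convolutions always act in the time variable. For a locally finite measure $\gamma$ on $[0,\infty)$, consider
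\begin{equation}\label{P}
K*M_f=\ell*\big(m(f)\gamma+M_{\cL f}\big),\qquad f\in\mathcal T.
\end{equation}
Taking $f=1$ gives $M_1=U*\gamma$. Hence the integrable solutions of \eqref{P} with $\gamma=K$ are exactly the measures $p_t(dx)\,dt$ with $p$ a solution of \eqref{ffpk}.

Let $\mathcal C$ be the algebra spanned by the functions $g(t)f(x)$ with $g\in C_c^1([0,\infty))$ and $f\in\mathcal T$. Define
\[
\mathcal Kg(t)=\int g'(t+r)K(dr)=\kappa g'(t)+\int\big(g(t+r)-g(t)\big)\Pi(dr),
\]
and let $\cA$ act on $\mathcal C$ by $\cA(gf)=g\,\cL_tf+f\,\mathcal Kg$. Integrating \eqref{P} against $-g'$ shows that it is equivalent to
\begin{equation}\label{adjoint}
M(\cA H)=-(\gamma\otimes m)(H),\qquad H\in\mathcal C.
\end{equation}

We turn to the SDE. Let a filtered probability space carry a Brownian motion $B$, a Poisson random measure $N$ with intensity $ds\,\nu(dw)$, and the subordinator $D$. We require these three to be independent, and their increments after time $s$ to be jointly independent of $\cF_s$. Let $T_0\ge0$ and $Y_0\sim m$ be independent and $\cF_0$-measurable, and put $T=T_0+D$. A \emph{weak solution with delay $T_0$} is such a system together with an adapted c\`adl\`ag process $Y$ in $\R^n$ satisfying $\int_0^sW(T_u,Y_u)\,du<\infty$ a.s.\ for all $s$, and
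\begin{equation}\label{system}
dY_s=b\,ds+\sigma\,dB_s+\int_{|w|<1}G\,\tilde N(ds,dw)+\int_{|w|\ge1}G\,N(ds,dw),
\end{equation}
with the coefficients evaluated at $(T_{s-},Y_{s-})$. The process $Y$ need not be independent of $D$.

For autonomous coefficients and $T_0=0$, the change-of-variable formulas of \cite{Kobayashi} convert \eqref{system} into \eqref{tsde} for $X=Y\circ E$, and back. We call such an $X$ a \emph{weak solution of \eqref{tsde}}.

Every weak solution with delay has the following properties.
\begin{enumerate}
\item[(M1)] $Z^f_s=f(Y_s)-\int_0^s\cL_{T_u}f(Y_u)\,du$ is a local martingale for each $f\in\mathcal T$.
\item[(M2)] $T-T_0$ is an $(\cF_s)$-subordinator with exponent $\phi$.
\item[(M3)] $T$ and $Y$ have no common jumps.
\end{enumerate}
We use the following standard equivalence \cite[Theorems II.2.42, III.2.26]{JS}. A c\`adl\`ag $\R^n$-valued solution of the local martingale problem (M1) is a semimartingale with the characteristics prescribed by the coefficients. A semimartingale having the characteristics prescribed by an SDE with Borel coefficients has the law of a weak solution of that SDE.

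\begin{lemma}\label{mart}
Let $(T,Y)$ be an adapted c\`adl\`ag process in $[0,\infty)\times\hat\R^n$ satisfying (M1)--(M3). Suppose that $Y_0\sim m$ is independent of $T_0$, and that a.s.\ $Y_s\in\R^n$ for a.e.\ $s$.
\begin{enumerate}
\item[1)] Each $Z^f$ remains a local martingale in the filtration $\cF_s\vee\sigma(T)$.
\item[2)] If $\int_0^sW(T_u,Y_u)\,du<\infty$ a.s.\ for all $s$, then $(T,Y)$ has the law of a weak solution with delay $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) After stopping, $Z^f$ is a bounded martingale. Let
\[
\Psi=\psi(T_0)\exp\Big(-\sum_{i=1}^k\lambda_i(T_{s_i}-T_{s_{i-1}})\Big),
\]
with $\psi$ bounded, $\lambda_i\ge0$ and $0=s_0<\dots<s_k$. By (M2), the bounded martingale $\Psi_s=\E[\Psi\,|\,\cF_s]$ has finite variation and jumps only when $T$ does. By (M3), its covariation with $Z^f$ vanishes, so $\Psi_sZ^f_s$ is a martingale. Thus $\E[\Psi\zeta(Z^f_v-Z^f_u)]=0$ for $u<v$ and bounded $\cF_u$-measurable $\zeta$. The monotone class theorem extends this to all bounded $\sigma(T)$-measurable $\Psi$.

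2) Take $f_1\in C_c^2$ with $1_{|x|\le1}\le f_1\le1_{|x|<2}$, and put $f_k(x)=f_1(x/k)$. Then $\cL_tf_k\to0$ pointwise, and $|\cL_tf_k|\le CW$ by \eqref{bound}. Let $\tau_a$ be the time at which $\int_0^sW(T_u,Y_u)\,du$ reaches $a$. Optional stopping and dominated convergence give
\[
\PP\Big(\sup_{s\le\tau_a}|Y_s|>2k\Big)\le m(1-f_k)+\E\int_0^{\tau_a}|\cL_{T_u}f_k(Y_u)|\,du\longrightarrow0
\]
as $k\to\infty$. Since $\tau_a\uparrow\infty$, the process $Y$ is c\`adl\`ag in $\R^n$. Properties (M1) and (M2) identify the characteristics of $Y$ and of $T$, and (M3) then identifies those of the pair. They are the characteristics of the system formed by \eqref{system} and $dT_s=\kappa\,ds+\int rN'(ds,dr)$, where $N'$ is an independent Poisson measure with intensity $ds\,\Pi(dr)$. The equivalence quoted above applies.
\end{proof}

The next formula is well known; compare \cite{BS,Bertoin}.

\begin{lemma}\label{occupation}
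Let $g(t,s,\omega)\ge0$ be measurable for the product of the Borel $\sigma$-field in $t$ and the predictable $\sigma$-field in $(s,\omega)$. Then
\[
\E\int_0^\infty g(t,E_t)\,dt=\E\int_0^\infty ds\int K(dr)\,g(D_{s-}+r,s).
\]
In particular, let $X=Y\circ E$ be a weak solution of \eqref{tsde}, with flow $p$ and \emph{potential} $R=\E\int_0^\infty\delta_{(D_s,Y_s)}ds$. Then $p_t(dx)\,dt=K*R$.
\end{lemma}

\begin{proof}
We have $E_t=s$ exactly when $t\in[D_{s-},D_s]$. Hence
\[
\int_0^\infty g(t,E_t)\,dt=\kappa\int_0^\infty g(D_{s-},s)\,ds+\sum_s\int_0^{\Delta D_s}g(D_{s-}+r,s)\,dr,
\]
and the compensation formula gives the first claim. By (M3), $Y_{E_t}=Y_{E_t-}$ for all but countably many $t$. The second claim follows on taking $g(t,s)=h(t,Y_{s-})$.
\end{proof}

\section{Main results and examples}\label{main}

The first theorem describes the solutions of \eqref{P}. For $\gamma=K$ it describes all solutions of \eqref{ffpk}. The coefficients may depend on time.

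\begin{theorem}\label{delay}
Let $\gamma=\delta_0$ or $\gamma=K$. An integrable measure $M\ge0$ solves \eqref{P} if and only if there is a weak solution with delay $T_0\sim e^{-r}\gamma(dr)/\hat\gamma(1)$ such that
\begin{equation}\label{rep}
M=\hat\gamma(1)\,\E\Big[e^{T_0}\int_0^\infty\delta_{(T_s,Y_s)}\,ds\Big].
\end{equation}
\end{theorem}

\begin{proof}
Put $\alpha=\gamma\otimes m$ and $c(t,x)=\hat\gamma(1)e^t$. Suppose first that \eqref{rep} holds, and let $H\in\mathcal C$. By It\^o's formula,
\[
c(T_0,Y_0)\Big(H(T_s,Y_s)-\int_0^s\cA H(T_u,Y_u)\,du\Big)
\]
is a local martingale. It is dominated by an integrable variable, because $H$ vanishes for large $t$ and $\cA H\in L^1(M)$. Letting $s\to\infty$ gives \eqref{adjoint}.

Conversely, assume \eqref{adjoint}. Let $S$ be the one-point compactification of $[0,\infty)\times\hat\R^n$, with added point $\partial$. The functions in $\mathcal C$ are continuous on $S$, vanish at $\partial$, and separate points. Set $\cA H=0$ outside $[0,\infty)\times\R^n$. Choose a sequence $(H_i)$ in $\mathcal C$, closed under squaring, such that the pairs $(H_i,\cA H_i)$ are dense in the graph of $\cA$ in the separable space $C(S)\times L^1(M)$.

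\emph{Step 1: a Markov chain.} Fix $j$, and put $h=1/j$ and $\bH=(H_1,\dots,H_j)$. Choose $t_j$ so that $\bH$, and hence $\cA\bH$, vanishes for $t\ge t_j$. Let $M^j$ and $\alpha^j$ be the restrictions of $M$ and $\alpha$ to $\{t\le t_j\}$. They are finite.

Let $\Phi$ be a polynomial with $\Phi(0)=0$ that is convex on a closed ball containing $\bH(S)$. Then $\Phi(\bH)\in\mathcal C$. The chain rule and convexity give $(\nabla\Phi(\bH),\cA\bH)\le\cA\Phi(\bH)$, so \eqref{adjoint} yields
\[
M^j\big((\nabla\Phi(\bH),\cA\bH)\big)\le-\alpha^j(\Phi(\bH)).
\]
This extends to every smooth convex $\Phi$ with $\Phi(0)=0$: approximate $\Phi+\varepsilon|\cdot|^2$ by polynomials in $C^2$ on the ball. If $\Phi$ is also Lipschitz, the tangent-plane inequality now gives
\[
M^j\big(\Phi(\bH-h\cA\bH)\big)\ge(M^j+h\alpha^j)(\Phi(\bH)).
\]
Such $\Phi$, together with constants, determine the convex order. Hence the image of $M^j+h\alpha^j$ under $\bH$ is dominated in that order by the image of $M^j+h\alpha^j(S)\delta_\partial$ under $\bH-h\cA\bH$.

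Strassen's theorem \cite{Strassen} states that two probability measures on $\R^j$ with first moments, ordered in this way, are the laws of random vectors $V,V'$ with $\E[V'|V]=V$. Apply it after normalization, and lift $V$ and $V'$ to $S$, conditionally independently, by regular conditional distributions. This gives a Markov kernel $\eta$ on $S$ such that
\[
(M^j+h\alpha^j)\eta=M^j+h\alpha^j(S)\delta_\partial,\qquad
\eta(\bH-h\cA\bH)=\bH\quad(M^j+h\alpha^j)\text{-a.e.}
\]
Set $\eta(z,\cdot)=\delta_\partial$ for $z=\partial$ and on $\{t>t_j\}$. There the second identity is trivial. The restriction $\eta_0$ of $\eta$ to $S\setminus\{\partial\}$ satisfies $M^j=h\alpha\eta_0+M^j\eta_0$. By iteration, $h\sum_{k\ge1}\alpha\eta_0^k\le M^j$.

Let $(\zeta_k)$ be the chain with kernel $\eta$ and initial law $c^{-1}\alpha$. For Borel $g\ge0$ with $g(\partial)=0$, we have shown that
\begin{equation}\label{discrete}
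\E\Big[c(\zeta_0)\,h\sum_{k\ge1}g(\zeta_k)\Big]\le M^j(g)\le M(g).
\end{equation}
In particular, the chain avoids the exceptional set of the second identity. Therefore $H_i(\zeta_k)-h\sum_{l=1}^k\cA H_i(\zeta_l)$ is a martingale for each $i\le j$.

\emph{Step 2: passage to the limit.} Put $\xi^j_s=\zeta_{\lfloor js\rfloor}$. Fix a member $H$ of the sequence, and let $g=|\cA(H^2)|+2\|H\|_\infty|\cA H|\in L^1(M)$. For large $j$, the martingales for $H$ and $H^2$ and the bound \eqref{discrete} give
\[
\E|H(\xi^j_{\tau+\delta})-H(\xi^j_\tau)|^2\le(\delta+h)a+\hat\gamma(1)^{-1}M\big((g-a)^+\big)
\]
for all bounded stopping times $\tau$ and all $a,\delta>0$. The metric $\sum_i2^{-i}(|H_i(z)-H_i(z')|\wedge1)$ generates the topology of the compact space $S$. By Aldous' criterion \cite{Aldous}, $(\xi^j)$ is tight in the Skorokhod space.

Let $\xi$ be a limit point in law, with its augmented natural filtration. Then $\xi_0\sim c^{-1}\alpha$. Fatou's lemma applied to \eqref{discrete} gives
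\begin{equation}\label{dominated}
\E\Big[c(\xi_0)\int_0^\infty g(\xi_s)\,ds\Big]\le M(g),
\end{equation}
first for nonnegative $g\in C_c(S\setminus\{\partial\})$, and hence for all Borel $g\ge0$ vanishing at $\partial$.

Approximate $\cA H_i$ in $L^1(M)$ by functions in $C_c(S\setminus\{\partial\})$. By \eqref{discrete} and \eqref{dominated}, the resulting errors are small in $L^1(\PP)$, uniformly in $j$ and in the limit. Thus the martingale property passes to the limit. By density,
\begin{equation}\label{MP}
H(\xi_s)-\int_0^s\cA H(\xi_u)\,du\quad\text{is a martingale for every }H\in\mathcal C.
\end{equation}

\emph{Step 3: identification.} Let $T_s$ be the time coordinate of $\xi_s$, with $T_s=\infty$ at $\partial$. By \eqref{dominated}, $\xi$ spends no time in $[0,\infty)\times\{\infty\}$. Take $\chi\in C_c^1([0,\infty))$ equal to $1$ near $0$, and put $g_{\lambda,k}(t)=e^{-\lambda t}\chi(t/k)$. For $\lambda\ge0$, we have $\mathcal Kg_{\lambda,k}\to-\phi(\lambda)e^{-\lambda t}$ boundedly and pointwise as $k\to\infty$.

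For $\lambda>0$, apply \eqref{MP} to $g_{\lambda,k}$ and let $k\to\infty$. Then $e^{-\lambda T_s}+\phi(\lambda)\int_0^se^{-\lambda T_u}du$ is a martingale, and hence so is $e^{-\lambda T_s+s\phi(\lambda)}$. Letting $\lambda\downarrow0$ shows that $T_s<\infty$ a.s., and (M2) follows. So $\xi=(T,Y)$ is c\`adl\`ag in $[0,\infty)\times\hat\R^n$.

The measure on the left of \eqref{dominated} has time marginal $\gamma*U=M_1$, which is locally finite. Therefore equality holds in \eqref{dominated}. This is \eqref{rep}. Since $T_s<\infty$, it also shows that $\int_0^s|\cL_{T_u}f(Y_u)|\,du<\infty$ a.s.\ for $f\in\mathcal T$.

For $\lambda\in\{0,1\}$, the martingales \eqref{MP} with $H=g_{\lambda,k}f$ have uniformly bounded jumps. Almost surely they converge, locally uniformly, to
\[
e^{-\lambda T_s}f(Y_s)-\int_0^se^{-\lambda T_u}\big(\cL_{T_u}f-\phi(\lambda)f\big)(Y_u)\,du,
\]
which is therefore a local martingale. The case $\lambda=0$ is (M1). Put $V=e^{-T}$. The case $\lambda=1$ and integration by parts show that $[V,f(Y)]$ is a local martingale for every $f\in\mathcal T$. Hence
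\[
\sum_{u\le s}\Delta V_u\,(\Delta f(Y_u))^2=[V,f^2(Y)]_s-2\int_0^sf(Y_{u-})\,d[V,f(Y)]_u
\]
is a nonincreasing local martingale starting at $0$, so it vanishes. This proves (M3).

Finally, \eqref{rep} and the integrability of $M$ give $\int_0^sW(T_u,Y_u)\,du<\infty$ a.s. Lemma \ref{mart} completes the proof.
\end{proof}

\begin{remark}\label{nogrowth}
Before its last paragraph, the proof of the converse uses only that $M_{|\cL f|}$ is locally finite for each $f\in\mathcal T$. Under this weaker assumption it still produces a process $(T,Y)$ satisfying \eqref{rep} and the standing hypotheses of Lemma \ref{mart}.
\end{remark}

For the rest of this section the coefficients are autonomous. Let $\cR$ be the set of integrable solutions $R\ge0$ of \eqref{P} with $\gamma=\delta_0$. A measure $R\ge0$ is integrable if and only if $K*R$ is, since
\[
K([0,1])\,R_W([0,t])\le(K*R)_W([0,t+1])\le K([0,t+1])\,R_W([0,t+1]).
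\]
By Theorem \ref{delay} and Lemma \ref{occupation}, $\cR$ is thus the set of potentials of weak solutions of \eqref{tsde} with integrable flow.

\begin{theorem}\label{direct}
Let the coefficients be autonomous.
\begin{enumerate}
\item[1)] If a weak solution of \eqref{tsde} has an integrable flow $p$, then $p$ solves \eqref{ffpk}, and \eqref{weak} holds for every $t$.
\item[2)] A solution $p$ of \eqref{ffpk} is the flow of a weak solution of \eqref{tsde} if and only if $\partial_t(U*p)\ge0$ as a distribution on $\R\times\R^n$. Here $p_t=0$ for $t<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Let $R$ be the potential. The sets $\{s:s<E_t\}$ and $\{s:D_s\le t\}$ differ by at most one point, and $R$ is integrable. Optional stopping of $Z^f$ at $E_t$ therefore gives
\[
p_t(f)-m(f)=R_{\cL f}([0,t]).
\]
Convolve with $K$ and use $K*R=p_t(dx)\,dt$ to obtain \eqref{weak}.

2) Put $M=p_t(dx)\,dt$. If $M=K*R$ with $R\in\cR$, then $\partial_t(U*M)=\partial_t(\ell*R)=R\ge0$. Conversely, if $R=\partial_t(U*M)$ is nonnegative, it is a measure on $[0,\infty)\times\R^n$ with $K*R=M$. Cancelling one factor $K$ in the equation \eqref{P} for $M$ shows that $R\in\cR$.
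\end{proof}

\begin{remark}
For a $\beta$-stable subordinator, the condition in 2) says that the fractional integral $J^\beta p_t$ is nondecreasing in $t$.

Part 1) contains the Cauchy problem of \cite[Theorems 3.5, 3.6]{HKU}. For $u(t,x)=\E[\varphi(X_t)\,|\,X_0=x]$ it gives $\mathcal Du=\E[\cL\varphi(X_t)\,|\,X_0=x]$. Under the hypotheses of that paper the right side equals $\cL u$, because the Feller generator commutes with its semigroup.
\end{remark}

When $D_s=s$, the condition in 2) always holds, and we recover the classical superposition principle. The next theorem shows that any jumps in $D$ change the answer.

\begin{theorem}\label{dichotomy}
Let the coefficients be autonomous and let $\Pi\ne0$. For each initial law $m$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every solution of \eqref{ffpk} is the flow of a weak solution of \eqref{tsde}.
\item[(b)] Equation \eqref{ffpk} has at most one solution.
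\item[(c)] All weak solutions of \eqref{tsde} with integrable flow have the same flow.
\end{enumerate}
Moreover, \eqref{ffpk} has a solution if and only if \eqref{tsde} has a weak solution with integrable flow.
\end{theorem}

\begin{proof}
Since convolution with $K$ is injective, (c) means that $\cR$ has at most one element. Theorem \ref{direct} gives (b)$\Rightarrow$(c), and one direction of the existence statement.

Let $M=p_t(dx)\,dt$ solve \eqref{ffpk}, and take $(T,Y)$ from Theorem \ref{delay} with $\gamma=K$. For a bounded Borel set $A$ with $K(A)>0$, define the probability measure
\[
\PP_A=\frac{\hat K(1)}{K(A)}\,e^{T_0}1_A(T_0)\,\PP.
\]
Its density is $\cF_0$-measurable and independent of $Y_0$, and the coefficients are autonomous. So under $\PP_A$, the process $Y\circ E$ is a weak solution of \eqref{tsde}. Its potential $R^A$ belongs to $\cR$, because $K(A)R^A_W([0,t])\le M_W([0,t+\sup A])$. This completes the existence statement.

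If (c) holds, then all the $R^A$ equal the single element $R$ of $\cR$. Hence
\[
\hat K(1)\,\E\Big[e^{T_0}\int_0^\infty\delta_{(T_0,D_s,Y_s)}\,ds\Big]=K\otimes R,
\]
and \eqref{rep} gives $M=K*R$. Thus (c) implies both (a) and (b).

It remains to prove (a)$\Rightarrow$(c). We may assume $\cR\ne\emptyset$. Let $R,R'\in\cR$, and let $K_1=1_AK$ for a Borel set $A$. By the commutativity of convolution, the nonnegative integrable measure
\begin{equation}\label{glue}
M=K_1*R+(K-K_1)*R'
\end{equation}
solves \eqref{P} with $\gamma=K$. By (a), $M=K*R''$ for some $R''\in\cR$. That is,
\begin{equation}\label{amplify}
K*(R''-R')=K_1*(R-R').
\end{equation}
Fix $f\in C_c^2$ and $z=1+i\omega$, and set
\[
d(z)=\sup_{R,R'\in\cR}|\hat R_f(z)-\hat R'_f(z)|\le2\|f\|_\infty/\phi(1).
\]
Taking Laplace transforms in \eqref{amplify}, and then the supremum over $R$ and $R'$, yields
\begin{equation}\label{diam}
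|\hat K_1(z)|\,d(z)\le|\hat K(z)|\,d(z).
\end{equation}
Since $\Pi\ne0$, the measure $K$ has a positive density on some interval $(0,\varepsilon)$. Let $|\omega|>2\pi/\varepsilon$. Choose $\vartheta$ with $e^{i\vartheta}\hat K(z)=|\hat K(z)|$, and take $A=\{r:\cos(\vartheta-\omega r)>0\}$. The set on which this cosine is negative has positive $K$-measure. Therefore
\[
|\hat K_1(z)|\ge\int_Ae^{-r}\cos(\vartheta-\omega r)K(dr)>\int e^{-r}\cos(\vartheta-\omega r)K(dr)=|\hat K(z)|.
\]
By \eqref{diam}, $d(z)=0$. So for any $R,R'\in\cR$, the function $\hat R_f-\hat R'_f$, which is holomorphic on $\operatorname{Re}z>0$, vanishes on a half-line. It vanishes identically, and $R=R'$.
\end{proof}

Next we compare \eqref{ffpk} with \eqref{fpk}. A \emph{probability solution} is a flow satisfying \eqref{weak}, with no integrability requirement.

\begin{theorem}\label{classical}
Let the coefficients be autonomous, and suppose that $\cL f$ is bounded for each $f\in C_c^2(\R^n)$. For each $m$, equation \eqref{ffpk} has a probability solution if and only if \eqref{fpk} has one. It has exactly one if and only if \eqref{fpk} has exactly one, and then $p_t=\E\rho_{E_t}$ for a.e.\ $t$.
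\end{theorem}

\begin{proof}
Given a probability solution $\rho$ of \eqref{fpk}, put
\[
R(dt,dx)=\int_0^\infty\PP(D_s\in dt)\,\rho_s(dx)\,ds.
\]
For bounded $h=h(x)$, we have $\hat R_h(\lambda)=\int_0^\infty e^{-s\phi(\lambda)}\rho_s(h)\,ds$. The Laplace transform of \eqref{fpk} at $\phi(\lambda)$ reads $\phi\hat R_f=m(f)+\hat R_{\cL f}$. This is \eqref{P} with $\gamma=\delta_0$. Hence $K*R$ defines a probability solution of \eqref{ffpk}, which equals $\E\rho_{E_t}$ by Lemma \ref{occupation}. The map $\rho\mapsto K*R$ is injective by uniqueness of Laplace transforms.

Conversely, let $p$ be a probability solution of \eqref{ffpk}, and take $(T,Y)$ from Remark \ref{nogrowth} with $\gamma=K$. Each $Z^f$ is bounded on bounded intervals. By Lemma \ref{mart}, it is a martingale for $\cF_s\vee\sigma(T)$. Also, $Y_0$ is independent of $T$, and $Y_s\in\R^n$ a.s.\ for a.e.\ $s$. Thus, for every $A\in\sigma(T)$ of positive probability, $\rho^A_s=\PP(Y_s\in\cdot\,|\,A)$ is a probability solution of \eqref{fpk}. This proves existence.

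If \eqref{fpk} has only one probability solution $\rho$, then
\[
\rho^A_s(f)=m(f)+\int_0^s\rho_u(\cL f)\,du\qquad\text{for all $s$ and $A$.}
\]
Hence $\E[f(Y_s)\,|\,T]=\rho_s(f)$ for a.e.\ $s$. Substitution in \eqref{rep} gives $p_t(dx)\,dt=K*R$, with $R$ as above.
\end{proof}

\begin{corollary}\label{linear}
Let the coefficients be autonomous and of linear growth, and let $\Pi\ne0$. Then (a)--(c) are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] Equation \eqref{fpk} has at most one solution.
\item[(e)] All weak solutions of \eqref{sde} have the same flow.
\item[(f)] Every solution of \eqref{ffpk} is the flow of $Y\circ E$ for a weak solution $Y$ of \eqref{sde} that is independent of $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every flow is integrable, and $\cL f$ is bounded by \eqref{bound}. Theorem \ref{classical} gives (b)$\Leftrightarrow$(d). Theorem \ref{direct} with $D_s=s$ shows that the solutions of \eqref{fpk} are the flows of weak solutions of \eqref{sde}. This gives (d)$\Leftrightarrow$(e). Together with the formula $p_t=\E\rho_{E_t}$, it also gives (d)$\Rightarrow$(f). Realizing $Y$ and $D$ on a product space gives (f)$\Rightarrow$(a).
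\end{proof}

\noindent\emph{Example 1. Mass returning against the drift.}

Let $n=1$, $\sigma=G=0$, $b(x)=2\sqrt{x^+}$, $m=\delta_0$ and $\phi(\lambda)=\lambda^\beta$ with $0<\beta<1$. Let $R$ and $R'$ be the potentials of the solutions $Y_s=s^2$ and $Y_s=0$. Take $A=[0,1]$ in \eqref{glue}. The resulting solution of the Caputo equation satisfies
\[
p_t(\{0\})=\frac{\sin\pi\beta}{\pi}\int_{1\wedge t}^tr^{-\beta}(t-r)^{\beta-1}dr.
\]
This is $0$ for $0<t<1$, and tends to $1$ as $t\to\infty$. All the mass leaves the origin and later returns, although $b\ge0$. Every solution $Y$ of \eqref{sde} is nondecreasing. So $p$ is not the flow of $Y\circ E$ for \emph{any} nondecreasing time-change, however it is coupled with $Y$.

The same coefficients show that dropping independence enlarges the class of flows. The adapted solution $Y_s=((s-E_1)^+)^2$ yields a flow that equals $\delta_0$ exactly for $t\le1$. By Theorem \ref{direct}, this flow solves \eqref{ffpk}. No $Y$ independent of $E$ produces it: since $E_t$ has a positive density on $(0,\infty)$, such a $Y$ would vanish identically. \qed

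\medskip
\noindent\emph{Example 2. Elliptic diffusions.}

Let $G=0$ and $\Pi\ne0$. Suppose that $b$ is bounded and Borel, and that $\sigma\sigma^T$ is bounded, continuous and uniformly elliptic. Then \eqref{sde} is weakly well posed \cite[Chapter 7]{SV}, so \eqref{ffpk} has exactly one solution for each $m$.

For $n\ge3$, Nadirashvili \cite{Nad} constructed bounded, Borel, uniformly elliptic diffusion coefficients for which uniqueness in law fails. By \cite[Theorem 4.4.2]{EK}, (e) then fails for some $m$. Hence even a uniformly elliptic equation \eqref{ffpk} can have solutions that are not flows of \eqref{tsde}.

Finally, let $n=1$ and $\cL f=f''+bf'$, with $b$ Borel and locally bounded. Equation \eqref{fpk} has at most one probability solution \cite{BKS}. By Theorem \ref{classical}, the same is true of \eqref{ffpk}, whatever the growth of $b$. \qed

\section{The time-reversed subordinator and its application}\label{reversal}

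This section shows that a superposition principle survives, with no uniqueness assumption, if one time is represented at a time. The coefficients may again depend on $t$, so the equation is $\mathcal Dp_t=\cL_t^*p_t$. For time-dependent coefficients this differs from the equation $\partial_tp=\cL_t^*\partial_t^{1-\beta}p$ and its variants studied in \cite{BS,MZ,NN}.

For a nondecreasing c\`adl\`ag function $\theta:[0,s]\to[0,\infty)$, consider the ordinary SDE
\begin{equation}\label{frozen}
dY_u=F(\theta_{u-},Y_{u-})\odot dL_u,\qquad0\le u\le s,\qquad Y_0\sim m.
\end{equation}
With the convention $D_{0-}=0$, define the reversed path
\[
\theta^t_u=t-D_{(E_t-u)-},\qquad0\le u\le E_t.
\]
It is nondecreasing and c\`adl\`ag, starts at $t-D_{E_t-}\ge0$, and ends at $t$.

\begin{theorem}\label{reversed}
Let $p$ be any solution of \eqref{ffpk}. For a.e.\ $t$ there is a process $Y^t$, defined jointly with $D$, with the following properties.
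\begin{enumerate}
\item[1)] Conditionally on $D$, it has the law of a weak solution of \eqref{frozen} with $s=E_t$ and $\theta=\theta^t$.
\item[2)] The law of $Y^t_{E_t}$ is $p_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $(T,Y)$ from Theorem \ref{delay} with $\gamma=K$. Write $T^{[s]}$ and $Y^{[s]}$ for the paths stopped at $s$. Let $Q(s,\theta,\cdot)$ be a regular conditional law of $Y^{[s]}$ given $(s,T^{[s]})=(s,\theta)$ under $\PP\otimes e^{-s}ds$. It is also a conditional law under the equivalent measure $\hat K(1)e^{T_0}\PP\otimes ds$, since the density depends only on $(s,T_0)$. The image of the latter measure under $(s,T^{[s]})$ is the measure $\Lambda$ given by
\[
\Lambda(\Psi)=\int_0^\infty ds\int K(dr)\,\E\,\Psi\big(s,(r+D_u)_{u\le s}\big).
\]

By \eqref{rep}, $\E[1_{T_s\le a}\int_0^sW(T_u,Y_u)\,du]<\infty$ for all $a$ and $s$. So by Lemma \ref{mart}, $1_{T_s\le a}Z^f$ is a martingale on $[0,s]$ for the filtration enlarged by $\sigma(T)$. Apply this to a countable $\|\cdot\|_*$-dense set of $f$, to rational times, and to a countable determining family of functionals of the past. In view of \eqref{bound} and right-continuity, for $\Lambda$-a.e.\ $(s,\theta)$ the measure $Q(s,\theta,\cdot)$ solves the martingale problem on $[0,s]$ for $(\cL_{\theta_u})$. Its initial law is $m$, since $Y_0$ is independent of $T$. It is therefore the law of a weak solution of \eqref{frozen}.

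For fixed $s$, the processes $(D_u)_{u\le s}$ and $(D_{s-}-D_{(s-u)-})_{u\le s}$ have the same law. Make this substitution in $\Lambda(\Psi)$, and apply Lemma \ref{occupation} to the predictable function
\[
g(t,s)=1_{t\ge D_{s-}}\,\Psi\big(s,(t-D_{(s-u)-})_{u\le s}\big).
\]
The result is
\begin{equation}\label{palm}
\Lambda(\Psi)=\int_0^\infty\E\,\Psi(E_t,\theta^t)\,dt.
\end{equation}

Given $D$, draw $Y^t$ from $Q(E_t,\theta^t,\cdot)$. By \eqref{palm}, for a.e.\ $t$ the pair $(E_t,\theta^t)$ a.s.\ avoids the $\Lambda$-null exceptional set. This proves 1). For Borel $h\ge0$, formulas \eqref{rep} and \eqref{palm} give
\[
\int_0^\infty p_t(h(t,\cdot))\,dt=\int\Lambda(ds,d\theta)\int Q(s,\theta,dy)\,h(\theta_s,y_s)=\int_0^\infty\E\,h(t,Y^t_{E_t})\,dt.
\]
This proves 2).
\end{proof}

\begin{corollary}
Suppose that for every $s>0$ and every $\theta$, all weak solutions of \eqref{frozen} have the same law at time $s$. Then \eqref{ffpk} has at most one solution.
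\end{corollary}

\begin{proof}
The hypothesis determines the conditional law of $Y^t_{E_t}$ given $D$, and hence determines $p_t$ for a.e.\ $t$.
\end{proof}

By \cite[Chapter 7]{SV}, the corollary applies when $G=0$, $b$ is bounded and Borel, and $\sigma\sigma^T$ is bounded, uniformly elliptic, and continuous in $x$ uniformly in $t$. No regularity in time is needed.

\medskip
\noindent\emph{Example 3. The time-fractional porous medium equation.}

Let $k\ge1$, and let $u(t,x)$ be a Borel family of probability densities solving $\mathcal Du=\Delta(u^k)$ in the weak sense, with initial law $m$. Assume that
\[
\int_0^t\int_{\R^n}\frac{u^k(r,x)}{1+|x|^2}\,dx\,dr<\infty\quad\text{for all }t.
\]
Then $u$ solves \eqref{ffpk} with $b=G=0$ and $\sigma=\sqrt{2u^{k-1}}\,I$. By Theorem \ref{reversed}, for a.e.\ $t$ the function $u(t,\cdot)$ is the density of $Y^t_{E_t}$, where, given $D$,
\[
dY^t_s=\sqrt{2u^{k-1}\big(t-D_{E_t-s},\,Y^t_s\big)}\;dB_s,\qquad0\le s\le E_t.
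\]
This is a time-fractional version of the representation of Barbu and R\"ockner \cite{BR}, whose device of freezing the solution in the coefficients we have followed. \qed

\begin{remark}
For autonomous coefficients, Theorem \ref{reversed} says that almost every marginal of every solution is the law of $Y_{E_t}$ for some weak solution $Y$ of \eqref{sde} on $[0,E_t]$. This $Y$ depends on $t$ and may depend on the whole path of $D$ before $E_t$. Theorem \ref{dichotomy} concerns a single process serving all $t$, for which the future increments of $D$ are independent of the past. Example 1 shows that the dependence on $t$ cannot in general be removed, even if that independence is dropped.
\end{remark}

\end{document}
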